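\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[left=2.3cm,top=3.3cm,right=2.3cm,bottom=2.7cm]{geometry}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\fm{\mathfrak{m}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\bh{\mathbf{h}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{qu}[lemm]{Question}

\begin{document}
\title{Hodge diamonds up to tori, and fake tori of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the construction problem for Hodge numbers up to products with tori. Every formal Hodge diamond, multiplied by the diamond of a complex torus of large dimension, is exactly the Hodge diamond of a smooth projective variety, and this variety can be chosen of general type. In particular, in every large dimension there are varieties of general type with the Hodge numbers of an abelian variety. They can be made to map onto any given product of smooth theta divisors. This answers two questions of Chen, Jiang and Tian on fake tori.
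\end{abstract}
\maketitle

\section{Introduction}

Paulsen and Schreieder showed in \cite{PaS} that, modulo any fixed integer, the Hodge numbers of smooth projective varieties obey no rule beyond $h^{0,0}=1$ and the Hodge symmetries. The corresponding statement for linear relations is due to Kotschick and Schreieder \cite{KS}.

Exact values are much harder to prescribe. A \emph{formal Hodge diamond} of dimension $n$ is a polynomial $H=\sum_{0\le p,q\le n}h^{p,q}x^py^q$ with non-negative integer coefficients such that
\[
h^{0,0}=1,\qquad h^{p,q}=h^{q,p}=h^{n-p,n-q},\qquad h^{p-1,q-1}\le h^{p,q}\ \text{ for } p+q\le n.
\]
The construction problem (see Simpson \cite{Si}) asks which formal diamonds come from geometry. Schreieder \cite{Sc} realized large parts of the diamond outside its middle row, and he also found obstructions in low dimensions. Generic vanishing gives further obstructions. For instance, a compact K\"ahler manifold with $p_g(X)=1$ has $q(X)\le 2\dim X$ by \cite[Theorem 1.1]{CJT}.

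Our main result says that every obstruction disappears after multiplication by the diamond of a torus.

\begin{theo}\label{main}
Let $H$ be a formal Hodge diamond of dimension $n$. For every sufficiently large $N$, there is a smooth complex projective variety $X$ of general type, of dimension $n+N$, such that
\[
\sum_{p,q}h^{p,q}(X)\,x^py^q=H(x,y)\,(1+x)^N(1+y)^N .
\]
\end{theo}

All the Hodge numbers of $X$ are prescribed here, including the middle row. As far as we know, the statement is new even without the words ``of general type''. The threshold for $N$ cannot depend on $n$ alone: if $h^{n,0}=1$, the inequality quoted above forces $N\ge h^{1,0}-2n$.

\begin{coro}
The product of a compact K\"ahler manifold with a complex torus of sufficiently large dimension has the Hodge numbers of a smooth projective variety of general type.
\end{coro}

We were led to Theorem \ref{main} by the problem of recognizing a torus from its cohomology. By a theorem of Catanese, the integral cohomology ring characterizes tori among compact K\"ahler manifolds. Debarre, Jiang and Lahoz \cite{DJL} showed that the rational cohomology ring does not. It still rules out manifolds of general type, as Sawin proved in the appendix to \cite{DJL}, using the theorem of Popa and Schnell on zeros of one-forms \cite{PoS}.

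Following a question of Ottem, Chen, Jiang and Tian \cite{CJT} kept only the Hodge numbers. They call $X$ a \emph{fake torus} when it has the Hodge diamond of a torus and its Albanese map $a_X$ is not generically finite. They proved that every fake torus fibers over a curve of genus $2$, and that it is not of general type when $a_X(X)$ is a divisor. Let $Z_X$ be the quotient of $a_X(X)$ by the largest subtorus that preserves it. Their paper ends with two problems.

\begin{qu}[\cite{CJT}]\label{CJTq}
Can a fake torus be of general type? Can $Z_X$ be anything other than a product of curves of genus $2$?
\end{qu}

The answer to both is yes.

\begin{theo}\label{fake}
Let $\Theta_1,\dots,\Theta_j$ be smooth theta divisors of positive dimension. In every sufficiently large dimension, there is a fake torus $X$ of general type with a surjective morphism $X\to\Theta_1\times\cdots\times\Theta_j$. If some $\Theta_i$ lies in a simple abelian variety of dimension at least $3$, then $Z_X$ is not birational to a product of curves of genus $2$.
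\end{theo}

The proof of Theorem \ref{main} has two parts. In Sections 3 and 4 we realize the diamond by a singular quotient of a smooth variety by a finite abelian group. In Sections 5 and 6 we make the action free by adding factors of general type. These factors create unwanted cohomology. We cancel it with a correcting term that can be adjusted without changing the error. This is possible because of a fourfold of general type with an involution which, on Hodge numbers, imitates the involution $-1$ of an elliptic curve (Proposition \ref{seed}).

Several ingredients come from earlier work. Quotients of products of curves were applied to the construction problem in \cite{Sc}. The use of \'etale characters of elliptic curves to kill eigenspaces appears in the examples of \cite{CDJ} and \cite{DJL}. Lemma \ref{chain} iterates the two-dimensional fake torus of \cite{DJL}. Our fourfold is built from the threefold of Ein and Lazarsfeld \cite{EL}, and we use a fake quadric of Bauer and Catanese \cite{BC}.

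\section{Notations and preliminaries}

\subsection{Normalized Hodge polynomials}
Varieties are complex and irreducible, and $0\in\N$. Put $u=(1+x)(1+y)$. The functions $\xi=x/u$ and $\eta=y/u$ are algebraically independent. We work in the graded ring $R=\Z[\xi,\eta]$, with $\fm=(\xi,\eta)$ and
\[
z=\xi+\eta,\qquad w=1-z,\qquad \gamma=\xi\eta,\qquad \ell=2\xi+\eta,\qquad \lambda=4z^2+\gamma .
\]
A \emph{form} is a homogeneous element of $R$. A bar exchanges $\xi$ and $\eta$, and the symmetric elements form the ring $\Z[z,\gamma]$.

Let $\pi_k=(1+xy+\dots+x^ky^k)/u^k$. Then $\pi_0=1$, $\pi_1=w$ and
\begin{equation}\label{CG}
\pi_{k+1}=w\pi_k-\gamma\pi_{k-1},\qquad \pi_i\pi_k=\sum_{j=0}^{\min(i,k)}\gamma^j\pi_{i+k-2j}.
\end{equation}
The \emph{normalization} of a formal diamond $H$ of dimension $n$ is
\begin{equation}\label{norm}
P=H/u^n=\sum_{p+q\le n}(h^{p,q}-h^{p-1,q-1})\,\xi^p\eta^q\,\pi_{n-p-q}\ \in\ \Z[z,\gamma].
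\end{equation}
We write $P_X$ for the normalized Hodge polynomial of a variety $X$. It equals $1$ for a torus, and $w+gz$ for a curve of genus $g$. Theorem \ref{main} asks for $P_X=P$.

Let $\cH_m$ be the additive monoid generated by the products $F\pi_k$, where $F\in\N[\xi,\eta]$ is a symmetric form and $\deg F+k\le m$. It is finitely generated, and $\cH_m\cH_{m'}\subset\cH_{m+m'}$ by (\ref{CG}).

\begin{lemm}\label{lef}
For $P$ as in (\ref{norm}), we have $P\in\cH_n$ and $4^nw^nP-w^{2n}\in\cH_{2n}$.
\end{lemm}
\begin{proof}
Both $P-\pi_n$ and $w^n-\pi_n$ lie in $\cH_n$. Hence $w^nP-\sum_{j=0}^n\gamma^j\pi_{2n-2j}\in\cH_{2n}$. Formula (\ref{norm}) for $(\PP^1)^{2n}$ gives $w^{2n}=\sum c_j\gamma^j\pi_{2n-2j}$ with $0\le c_j\le4^n$.
\end{proof}

\subsection{Realizable vectors}
Let $\Lambda$ be a finite abelian group, written additively. A \emph{vector} over $\Lambda$ is an element $t=\sum t_\chi[\chi]$ of the group ring $R[\Lambda]$ with $t_{-\chi}=\overline{t_\chi}$. We omit the symbol $[0]$, and we put $|t|=\sum t_\chi$ and $[\Lambda]=\sum[\chi]$. The symbol $[\pm\chi]$ means $[\chi]+[-\chi]$ if $2\chi\ne0$, and $[\chi]$ otherwise. The letters $e,\sigma,\tau,\alpha,\epsilon$, possibly decorated, denote generators of separate summands $\Z/2$. In linear conditions they denote the corresponding coordinates.

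A \emph{$\Lambda$-variety} is a smooth projective variety $W$ with an action, not necessarily faithful, of the dual group $\widehat\Lambda$. Hard Lefschetz for an invariant ample class shows that
\[
\bh(W)=u^{-\dim W}\sum_{\chi,p,q}\dim H^{p,q}(W)_\chi\,x^py^q\,[\chi]
\]
is a vector, and $|\bh(W)|=P_W$. Blowing up a smooth invariant center $Z$ of codimension $c$ adds $\gamma\pi_{c-2}\bh(Z)$.

\begin{defi}
A vector $t$ over $\Lambda$ is \emph{realizable} if there is a $(\Lambda\oplus\Lambda')$-variety $W$, for some $\Lambda'$, with $t_\chi=\bh(W)_{(\chi,0)}$ for all $\chi$. It is \emph{balanced} if, moreover, $W$ can be chosen of general type with \emph{all} coefficients of $\bh(W)$ in $\Z[z]$.
\end{defi}

Both properties are preserved by the following operations.
\begin{itemize}
\item \emph{Tensor product}, which corresponds to the product of varieties.
\item \emph{Push-forward} by a homomorphism $\Lambda\to\Lambda_1$. Here $\widehat\Lambda_1$ acts through $\widehat\Lambda$. For a projection, we say that we \emph{forget} a summand.
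\item \emph{Cutting} by linear conditions, which discards the terms outside a subgroup $\Lambda_0\subset\Lambda$. It corresponds to dividing by the annihilator of $\Lambda_0$.
\item \emph{Contraction} of $t$ over $\Lambda$ with $s$ over $\Lambda\oplus\Lambda_1$, defined by $\langle t,s\rangle=\sum t_\chi s_{(\chi,\psi)}[\psi]$. It is a composite of the first three.
\end{itemize}

Every realizable vector is realized by a variety of general type. Indeed, pull back a very ample linear system from the quotient of $W$ by its group. A general member of a large even multiple is smooth and has an invariant equation. Replace $W$ by the double cover branched along it, and add a summand $\Z/2$ to $\Lambda'$.

\subsection{Some abelian covers}
We refer to \cite{EV} and \cite{Pa} for the standard facts on abelian covers. An elliptic curve with an automorphism of order $4$ fixing the origin gives, over $\Z/4$, the vector
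\[
\bc=w+\xi[1]+\eta[3].
\]
Next take a $\Z/4$-cover of an elliptic curve with $2m$ branch points of monodromy $1$ and $m$ of monodromy $2$. By the Chevalley--Weil formula, for a suitable generator its vector is
\[
\bd_m=1+m\ell[1]+mz[2]+m\bar\ell[3].
\]
We write $\bd=\bd_1$, so that $|\bd|=1+4z$.

\begin{lemm}\label{span}
If $F\in R$ is symmetric of degree $<m$, then $zF=\langle\bd^{\otimes m},g\rangle$ for a vector $g$ with coefficients in $\Z[z]$.
\end{lemm}
\begin{proof}
Since $R=\Z[z,\ell]$, we can write $\xi F=\sum_{i\le m}g_i(z)\ell^i$. Then $zF=\sum g_i(z)(\ell^i+\bar\ell^i)$.
\end{proof}

Let $A$ be an abelian variety of dimension $g$, and let $\Delta\in|2L|$ be an ample simple normal crossing divisor. Suppose that $\Lambda$ can be generated by $2g$ elements. Pull back the double cover branched along $\Delta$ by an isogeny $A'\to A$ with kernel $\widehat\Lambda$. The resulting variety has quotient singularities, and its vector is
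\begin{equation}\label{gate}
1+\nu\,[\Lambda][\sigma],
\end{equation}
where $\nu$ is a symmetric form of degree $g$ that does not depend on $\Lambda$.

Indeed, the invariant part under the covering involution is $H^*(A')$, on which translations act trivially. Every other eigenspace is the cohomology of a rank one local system on the affine variety $A\setminus\Delta$, with monodromy $-1$ around each component of $\Delta$. It equals the compactly supported cohomology, so it is concentrated in degree $g$. Its Hodge numbers are $|\chi(\Omega^p_A(\log\Delta)\otimes L^{-1})|$. In particular, the coefficient of $\xi^g$ in $\nu$ is $\chi(L)$, and the sum of its coefficients is $|\chi_{\rm top}(\Delta)|$.

For each $g$ we fix one pair $(A,\Delta)$ with $\Delta$ smooth, and we denote its form by $\lambda_g$.

\begin{lemm}\label{gates}
If $\Lambda$ can be generated by two elements, the vector (\ref{gate}) is balanced for $\nu=mz$, $m\ge1$, and it is realizable for $\nu=\lambda$.
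\end{lemm}
\begin{proof}
For $\nu=mz$, take $2m$ points on an elliptic curve.

For $\nu=\lambda$, let $A$ be the Jacobian of a genus $2$ curve $\Theta$ which is a triple cover of an elliptic curve. It contains elliptic curves $E_1,E_2$ with $E_i\cdot\Theta=3$ and $E_1\cdot E_2=9$ (see \cite{Ku}), so $E_1+E_2\equiv3\Theta$ by the Hodge index theorem. Replace the $E_i$ by general translates and put $\Delta=\Theta+E_1+E_2\equiv4\Theta$. Then $\chi(L)=4$ and $\chi_{\rm top}(\Delta)=-17$. Hence $\nu=4\xi^2+9\xi\eta+4\eta^2=\lambda$.

Finally, let $E_i'$ be further general translates of $E_i$. The double covers branched along $\Delta$, $E_1+E_1'$ and $E_2+E_2'$ generate a $(\Z/2)^3$-cover of $A$. It is smooth, because its five branch components have distinct inertia groups. Its pull-back to $A'$ realizes (\ref{gate}).
\end{proof}

For $L\ge1$, let $\psi_1,\dots,\psi_L$ be a basis of $(\Z/2)^L$, let $\psi_0=0$, and put
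\[
U_L=\sum_{j=0}^{L-1}z^jw\,[\psi_j]+z^L[\psi_L].
\]
Note that $|U_L|=1$.

\begin{lemm}\label{chain}
The vector $U_L$ is balanced.
\end{lemm}
\begin{proof}
A bielliptic curve of genus $2$ has a $(\Z/2)^2$-action with vector $w+z[e]+z[e']$. This gives $U_1$. Let $\varphi$ be the linear form with $\varphi(\psi_j)=1$ for all $j\ge1$. Tensor $U_L$ with $1+z(1+[\tau])[\sigma]$, cut by $\tau=\varphi$ and forget $\tau$. The result is $w+z[\sigma]U_L$, which is $U_{L+1}$ in a suitable basis.
\end{proof}

\section{Sums of realizable vectors}

In this section we obtain two sufficient conditions for realizability, Propositions \ref{one} and \ref{two}. In Sections 3 and 4, the group $\Lambda$ is always killed by $4$.

Call a vector $f$ over $\Lambda$ \emph{optional} if $1+f[e]$ is realizable. Products of optional vectors are optional: tensor $1+f[e_1]$ with $1+g[e_2]$, cut by $e_1=e_2$, and push forward by the sum $\Lambda\oplus\Lambda\to\Lambda$. The next lemma shows that optional vectors can also be added, at the cost of a factor $z$ or $\lambda$.

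\begin{lemm}\label{sum}
Let $\nu\in\{z,\lambda\}$, $\chi\in\Lambda$ and $m\ge1$.
\begin{itemize}
\item[(1)] The vectors $mz[\pm\chi]$, $\lambda[\pm\chi]$ and $m\lambda$ are optional. So is $m\nu(f[\chi]+\bar f[-\chi])$ for $f=\ell^j\bar\ell^k$ with $j+k\ge1$.
\item[(2)] If $f$ and $g$ are optional, so are $\nu(f+g)$ and $\nu(f+[e'])$.
\item[(3)] If $f_1,\dots,f_k$ are optional and $\sum2^{-d_i}\le1$, then $\sum\nu^{d_i}f_i$ is optional. If $\nu=z$ and $f_i=m_iz[\pm\chi_i]$, then $1+\sum z^{d_i}f_i$ is balanced.
\end{itemize}
\end{lemm}
\begin{proof}
(1) For $m\lambda$, use Lemma \ref{gates} with the group $\Z/m$ and forget that group. If $2\chi=0$, the first two vectors come from pushing forward $1+mz[\sigma]$ and $1+\lambda[\sigma]$ by $\sigma\mapsto\chi+e$.

For the remaining cases, use (\ref{gate}) with the group $\Z/4$, and cut by the condition that $\sigma$ is the parity of the element of $\Z/4$. This gives $1+\nu([1]+[3])$, and likewise with $mz$ in place of $\nu$. Realizable vectors over $\Z/4$ can be multiplied coefficient by coefficient, by cutting their tensor product along the diagonal. Using $\bd_m$, $\bd$ and their conjugates, we obtain $1+m\nu(f[1]+\bar f[3])$. Now push forward by $1\mapsto\chi+e$.

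(2) Cut $(1+f[e_1])(1+g[e_2])(1+\nu(1+[\tau])[\sigma])$ by $\sigma=e_1+e_2$ and $\tau=e_1$. The term $fg$ disappears, since it would need $\sigma=0$ and $\tau=1$. Forgetting $e_1,e_2,\tau$ leaves $1+\nu(f+g)[\sigma]$. For the second vector, omit the factor containing $g$, cut only by $\tau=e_1$, and take $\sigma+e_1$ as the coordinate $e'$.

(3) This is the argument behind Kraft's inequality. Let $d>0$ be the largest exponent. If it occurs twice, merge two such terms by (2) into one term of exponent $d-1$. If it occurs once, replace $(f_i,d)$ by $(\nu f_i,d-1)$. Both moves preserve the inequality, and we conclude by induction. In the last case of the statement, only balanced vectors are used.
\end{proof}

\subsection{Polynomials in $z$}
Put $\rho_d=1-z^d$ and
\[
\cM=\N[\,z,\ z^6w,\ \rho_5\,]\subset\Z[z],\qquad \cM_1=\bigcup_{k\ge0}(\rho_5^k+z^5\cM)\subset\cM .
\]
The set $\cM_1$ is closed under multiplication.

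\begin{lemm}\label{semiring}
\begin{itemize}
\item[(1)] For $d\ge15$, we have $1\pm z^d\in\cM_1$.
\item[(2)] Let $g\in\Z[z]$. Then $z^6(K+g)\in\cM$ for $K\gg0$, and $1+z^awg\in\cM$ for $a\gg0$.
\end{itemize}
\end{lemm}
\begin{proof}
For (1), write $\rho_d=\rho_5(1+z^5+z^{10})+\sum_{15\le j<d}z^jw$.

Since $1-z^j\in w\N[z]$, we have $K+g\in\N[z]+w\N[z]$ for large $K$. For the last claim, write $1=\rho_{15}+\sum_{15\le j<a}z^jw+z^a$. If $a$ is large, each term $-z^iw$ of $z^awg$, counted with multiplicity, can be paired with its own term $z^jw$. Their sum $w^2(z^j+\dots+z^{i-1})$ lies in $\cM$.
\end{proof}

\begin{prop}\label{one}
Let $s$ be a vector over $\Lambda$ with $s_0\in\cM_1$ and $s_\chi\in z^{h_\chi}\cM$ for $\chi\ne0$. If $\sum_{\chi\ne0}2^{-h_\chi}\le1/32$, then $s$ is balanced.
\end{prop}
\begin{proof}
Put $h_0=5$. Since $\rho_5^k=\rho_5^{k+1}+z^5\rho_5^k$, for large $r$ the vector $s-\rho_5^r$ is a sum of terms
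\[
z^{h_\chi+i}(z^6w)^b\rho_5^{\,r-b-j}\,[\pm\chi],\qquad i,b,j\ge0,\quad b+j\le r .
\]
If $i<7j$, multiply the term by $1=\rho_5+z^5$. This replaces $(i,j)$ by $(i,j-1)$ and $(i+5,j)$, and lowers $7j-i$. We may therefore assume that $i\ge7j$ in every term.

The vector $v=\rho_5+z^5w[e]+z^6[e']$ is a push-forward of $U_6$. The power $v^{\otimes r}$ has the coefficient $v_{b,j}=(z^5w)^bz^{6j}\rho_5^{r-b-j}$ at some character $\psi_{b,j}$. Each term above equals $z^dv_{b,j}[\pm\chi]$ with $d\ge h_\chi+b+j$. Collecting equal terms, we find
\[
s=\Big\langle v^{\otimes r},\ 1+\sum z^{d-1}\cdot m_{\chi,b,j,d}\,z\,[\pm(\psi_{b,j},\chi)]\Big\rangle
\]
with $m_{\chi,b,j,d}\in\N$. The sum of the numbers $2^{1-d}$ is at most $16\sum_{\chi\in\Lambda}2^{-h_\chi}\le1$, so Lemma \ref{sum}(3) applies.
\end{proof}

\subsection{Polynomials of high order}
Put $\delta=w^2+2\gamma$.

\begin{lemm}\label{fork}
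The vector $\delta+z^2[e_0]+\gamma[e_1]+\gamma[e_2]$ is realizable.
\end{lemm}
\begin{proof}
Let $E$ be an elliptic curve, with the group generated by $\iota=-1$ and the translation by a point $a$ of order $2$. Let $\epsilon$ be the character of $H^1(E)$, and let $\alpha$ be the non-trivial character that is trivial on $\iota$. Choose $p$ with $2p=a$. The orbits $O=\{0,a\}$ and $O'=\{p,p+a\}$ give the representations $1+[\alpha]$ and $1+[\alpha+\epsilon]$. The blow-up of $E\times E$ along $(O\times O')\cup(O'\times O)$ has vector
\[
(w+z[\epsilon_1])(w+z[\epsilon_2])+\gamma(1+[\alpha_1])(1+[\alpha_2+\epsilon_2])+\gamma(1+[\alpha_1+\epsilon_1])(1+[\alpha_2]).
\]
Cutting by $\epsilon_1=\epsilon_2$ leaves $\delta+z^2[\epsilon_1+\epsilon_2]+\gamma[\alpha_1]+\gamma[\alpha_2]$.
\end{proof}

Let $d\ge20$ and $j=\lfloor d/5\rfloor$. Let $\cB_d$ consist of the following $2d$ forms of degree $d$, where $\ell'\in\{\ell,\bar\ell\}$:
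\[
z^i\ell^{d-i-1}\ell'\quad(d/2\le i<d),\qquad\qquad z^i\gamma\lambda^j\ell^{d-i-2j-3}\ell'\quad(0\le i<d/2).
\]
A non-symmetric form of degree $d$ is called \emph{large} if it lies in $\N\cB_d+\N z^d$. A symmetric one is called \emph{large} if it equals
\[
f+\bar f+mz^d+c\,\gamma\lambda^{d/2-1},\qquad f\in\N\cB_d,\quad m\in\N,\quad c\in\{0,1\},
\]
where the last term is absent for odd $d$.

\begin{prop}\label{two}
\begin{itemize}
\item[(1)] For every form $g$ of degree $d\ge20$, the form $g+Kz^d$ is large for all $K\gg0$.
\item[(2)] There are an absolute constant $D\ge20$, and constants $D_\Lambda\ge D$, with the following property. Let $g$ be a vector over $\Lambda$ with $g_0\in\fm^D$ and $g_\chi\in\fm^{D_\Lambda}$ for $\chi\ne0$. If all non-zero homogeneous components of the $g_\chi$ are large, then $\delta+g$ is realizable.
\end{itemize}
\end{prop}
\begin{proof}
(1) Modulo $z$, we have $\ell\equiv\xi$, $\bar\ell\equiv-\xi$ and $\lambda\equiv\gamma\equiv-\xi^2$. So the two elements of $\cB_d$ of index $i$ are congruent to $z^i\xi^{d-i}$ and $-z^i\xi^{d-i}$ modulo $z^{i+1}$, in some order. Hence $\N\cB_d+\Z z^d$ contains all forms of degree $d$. A symmetric form can be written $f+\bar f$ unless it has an odd middle coefficient. In that case we first subtract $\gamma\lambda^{d/2-1}$.

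(2) The vector $g$ is a sum of terms of the three kinds
\[
mz^d[\pm\chi],\qquad \gamma\lambda^{d/2-1}[\pm\chi],\qquad m(f[\chi]+\bar f[-\chi])\quad(f\in\cB_d),
\]
with at most $2d+2$ terms for each pair $(\chi,d)$. By Lemma \ref{sum}(1), each term is an optional vector multiplied by $z^2z^k$ or by $\gamma\lambda^k$, with $k\ge d/5-2$. Choose $D$ and $D_\Lambda$ so that
\[
\sum_{d\ge D}(2d+2)2^{2-d/5}\le\frac12,\qquad |\Lambda|\sum_{d\ge D_\Lambda}(2d+2)2^{2-d/5}\le\frac12 .
\]
Then Lemma \ref{sum}(3) gives $g=z^2f_0+\gamma f_1$ with $f_0$ and $f_1$ optional. Cut the vector of Lemma \ref{fork} by $e_2=0$ and contract it with $(1+f_0[e_0])(1+f_1[e_1])$.
\end{proof}

\section{Hodge numbers of abelian quotients}

We now realize every normalized diamond by an abelian quotient. For later use, we do so in the presence of a prescribed factor $t$.

For a vector $t$ over $\Lambda$, let $I(t)$ be the set of all $\langle t,g\rangle$, where $g$ is a vector over $\Lambda$. It is an ideal of $\Z[z,\gamma]$. Let $C(t)\subset I(t)$ be the subset where the coefficients of $g$ lie in $\N[z]$. We have $I(t)I(t')\subset I(t\otimes t')$ and $C(t)C(t')\subset C(t\otimes t')$.

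\begin{defi}
A vector $t$ over a group killed by $4$ is \emph{good} if $t_0\in1+\fm$, $1\in I(t)$, and $C(t)$ contains a power of $z$. It is \emph{almost good} if $t\otimes\bc^{\otimes r}$ is good for some $r$.
\end{defi}

The vector $\bc$ is good, and both notions are stable under tensor product. Every monomial of degree $r$ in $\xi,\eta$ is a coefficient of $\bc^{\otimes r}$. Hence
\begin{equation}\label{coins}
z^r\big(t_\chi f+\overline{t_\chi f}\,\big)\in C(t\otimes\bc^{\otimes r})\quad\text{for every form $f\in\N[\xi,\eta]$ of degree $\le r$.}
\end{equation}

\subsection{Good vectors}

\begin{lemm}\label{positive}
Let $k\ge1$. Assume that $C(t)$ contains a form $\nu$ of degree $d$ with $\nu\equiv z^d \pmod{k\gamma}$, and that some coefficient of $t$ equals $kz^a\xi^p\eta^q$. Then $C(t\otimes\bc^{\otimes r})$ contains a power of $z$ for $r\gg0$.
\end{lemm}
\begin{proof}
Let $i=\max(p,q,1)$ and let $N$ be large. We define a symmetric form $A=\sum a_j\xi^{N-d-j}\eta^j$ as follows. For $j<i$, let $a_j=a_{N-d-j}$ be the coefficient of $T^j$ in the power series $(1+T)^N/\nu(1,T)$. This is a polynomial in $N$ with leading term $N^j/j!$, and it is congruent to $\binom{N-d}{j}$ modulo $k$. For the remaining $j$, let $a_j\in[0,k)$ be the residue of $\binom{N-d}j$.

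Then $z^N=\nu A+k\gamma^iB$ for a symmetric form $B\in R$. The coefficients of $\nu A$ are $O(N^{i-1})$, while $\binom Nj\ge\binom Ni$ for $i\le j\le N-i$. So $A$ and $B$ have non-negative coefficients. Applying (\ref{coins}) to $\xi A$ and to $\xi^{i-p+1}\eta^{i-q}B$, we obtain $z^{N+r+a+1}\in C(t\otimes\bc^{\otimes r})$.
\end{proof}

Let $V$ be a $\Lambda$-variety of dimension $k\ge1$ with a faithful action, and let $E$ be as in the proof of Lemma \ref{fork}. Blow up $E\times V$ along the orbit of $(0,v)$, where $v$ is general. We get a variety $V^\sharp$ with
\begin{equation}\label{sharp}
\bh(V^\sharp)=(w+z[\epsilon])\,\bh(V)+\gamma\pi_{k-1}(1+[\alpha])[\Lambda].
\end{equation}

\begin{lemm}\label{projective}
For each $k\ge1$, there is a good realizable vector $t$ with $z^N\pi_k\in C(t)$ and $t_0=w^r(w\pi_k+\gamma\pi_{k-1})$, for some $N$ and $r$. There is also a good realizable vector with $t_0=w+\gamma$.
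\end{lemm}
\begin{proof}
The Fermat quartic of dimension $k$ is a $(\Z/4)^{k+1}$-cover of $\PP^k$. Each character given by $k+2$ non-zero elements of $\Z/4$ with sum zero occurs exactly once in its cohomology, in degree $k$ (see \cite{Sh}). Let $V$ be its fiber product with a general double cover of $\PP^k$ branched in degree $2k+2$. Among the coefficients of $\bh(V)$ are $\pi_k$, a monomial $\xi^p\eta^q$, and a form $\nu\equiv z^k\pmod\gamma$ coming from the double cover.

By (\ref{sharp}), the coefficients of $\bh(V^\sharp)$ include $z\pi_k$, $z\xi^p\eta^q$, $z\nu$ and $\gamma\pi_{k-1}$. Put $t=\bh(V^\sharp)\otimes\bc^{\otimes r}$ with $r$ large. By Lemma \ref{positive}, $C(t)$ contains a power of $z$. The ideal $I(t)$ also contains $w\pi_k$ and $\gamma\pi_{k-1}$. A prime ideal containing $I(t)$ therefore contains $z$ and $\pi_k$. It cannot contain $\gamma$, since $\pi_k\in1+\fm$. So it contains $\pi_{k-1}$, and then $\pi_0=1$ by (\ref{CG}). Thus $1\in I(t)$.

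For the last claim, apply (\ref{sharp}) to a genus $2$ curve with vector $1+z[\sigma]$. The coefficients at $0$, $\epsilon$ and $\alpha$ are $w+\gamma$, $z$ and $\gamma$.
\end{proof}

\begin{lemm}\label{jets}
For every $d$ and every symmetric $F\in1+\fm$, there is a good realizable vector $t$ with $t_0\equiv F\pmod{\fm^d}$.
\end{lemm}
\begin{proof}
Let $\Sigma$ be the $\fm$-adic closure, in $\Z[[z,\gamma]]$, of the set of coefficients $t_0$ of good realizable vectors. It is closed under multiplication. Order the monomials $z^i\gamma^j\ne1$ by their degree $i+2j$, and then by increasing $i$. For such a monomial $M$, let $L_M$ be the set of integers $a$ such that $\Sigma$ contains an element $1+aM+(\text{later terms})$. It is an additive monoid. It suffices to prove, by induction on $M$, that $L_M=\Z$.

The vectors $\rho_i+z^i[e]$ and $1+z+z[e]$ are good and realizable. By Lemma \ref{sum}(2), so is $1+zf+z[e]$ for every optional polynomial $f$. Put $\mu=\ell^2+\bar\ell^2=5z^2-2\gamma$. Then $z\mu$ and $m\lambda\mu$ are optional. Hence, for $i\ge1$, the set $\Sigma$ contains $1-z^i$ and $1+z^i\lambda^j$. It also contains $1+z^i\lambda^{j-1}\mu$ when $j\ge1$ and $(i,j)\ne(1,1)$. This settles all monomials with $i\ge1$ except $z\gamma$, and it shows that $1\in L_{z\gamma}$.

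Since $w^{-1}=\prod_{k\ge0}(1+z^{2^k})\in\Sigma$, Lemma \ref{projective} (with $k=3$ for $F_2$) shows that $\Sigma$ contains
\[
F_1=1+\gamma/w,\qquad F_2=1-\gamma/w^2-\gamma^2/w^4 .
\]
These settle $M=\gamma$. The product $F_1F_2=1-z\gamma-2\gamma^2+\cdots$ settles $M=z\gamma$. Multiplying it by $(1+z\lambda)(1-z^3)^4$, we see that $-2\in L_{\gamma^2}$.

It remains to treat $M=\gamma^j$ with $j\ge2$. For an optional polynomial $f$, Lemma \ref{fork} gives the good realizable vector $\delta+\gamma f+z^2[e_0]+\gamma[e_2]$. By induction, there is $G\in\Sigma$ with $G\delta=1+h\gamma^j+(\text{later terms})$ for some $h\in\Z$. Consider $G(\delta+\gamma f)$. The choice $f=m\lambda^{j-1}$ gives $h+m\in L_M$ for all $m\ge1$. If $j\ge3$, the choice $f=m\lambda^{j-2}\mu$ gives $h-2m\in L_M$. In every case $L_M$ contains all large integers and a negative one, so $L_M=\Z$.
\end{proof}

\subsection{Exact realization}
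In the next statement, a small part of $P$ is left out, and a term indexed by $e$ is provided to restore it. This is where the correction of Section 6 will be inserted.

\begin{theo}\label{orbifold}
Let $P$ be the normalization of a formal Hodge diamond of dimension $n\ge1$, and let $t$ be an almost good vector. There are a realizable vector $s$ and an integer $a$ such that
\[
\langle t,s\rangle=P-z^{a+15}w^{2n}+z^aw^{2n}[e].
\]
\end{theo}
\begin{proof}
We may replace $t$ by its tensor product or its contraction with any realizable vector, because a sequence of such operations is a single contraction with a realizable vector.

\emph{Step 1.} We may assume that $t$ is good. Tensor it with $\bc^{\otimes(2n+1)}$, with the vectors of Lemma \ref{projective} for $k\le2n$, and then with a vector given by Lemma \ref{jets}. We obtain a good vector $t$ and an integer $N$ such that
\[
z^N\cH_{2n}\subset C(t),\qquad \delta\,t_0\equiv P\pmod{\fm^D}.
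\]
Fix $m$ larger than the degrees of all coefficients of $t$.

\emph{Step 2.} Let $c$ be a large integer, and put $\beta=\prod_{d=D}^c\rho_d^{K_d}$ with $K_d\in\N$. The power series $P/(t_0\beta)-\delta$ has order at least $D$. Increasing $K_d$ by one adds $z^d$ to its component of degree $d$, and does not change the lower components. By Proposition \ref{two}(1), we can choose $K_D,\dots,K_c$ in turn so that its components of degrees $D,\dots,c$ are large. Let $g'$ be their sum.

The vector $\beta+z^5[e]$ is good, and it is realizable by Proposition \ref{one}. Replace $t$ by its tensor product with this vector, and $N$ by $N+5$. Let $\Lambda$ be the group of the new vector $t$. Neither $\Lambda$ nor $N$ depends on $c$, and now
\[
P-t_0(\delta+g')\in\fm^{c+1}.
\]

\emph{Step 3.} Since $1\in I(t)$, this difference equals $\langle t,g''\rangle$ for a vector $g''$ with coefficients in $\fm^{c+1}$. Choose a vector $k$ with coefficients in $z^{c+1}\N[z]$ such that all components of $g''+k$ are large. Let $D'=D_{\Lambda\oplus\Lambda\oplus\Z/2}$. For $c\ge D'$, Proposition \ref{two}(2) shows that
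\[
\delta+g'+\sum_\chi(g''_\chi+k_\chi)[(\chi,0,0)]+z^{D'}\sum_\chi[(\chi,\chi,e')]
\]
is realizable. Contracting $t$ with it gives
\[
t'=P+T+z^{D'}t\,[e'],\qquad\text{where } T=\langle t,k\rangle .
\]
The error $T$ is a combination, with coefficients in $z^{c+1}\Z[z]$, of symmetric polynomials of degree $<m$. By Lemma \ref{span}, $T=z^c\langle\bd^{\otimes m},g\rangle$ for a vector $g$ with coefficients in $\Z[z]$.

\emph{Step 4.} Let $\cC$ be the additive monoid generated by $z^{c-6}\cM\cdot\cH_{2n}\cdot C(\bd^{\otimes m})$. It is stable under multiplication by $\cM$. Write $F\succeq F'$ if $F-F'\in\cC$, and put $\phi=1+z+\dots+z^{c-1}$, so that $\rho_c=\phi w$. For large $a$, $K_1$ and $K_2$, Lemmas \ref{lef} and \ref{semiring} give
\begin{align}
z^cP&\succeq4^nz^{a+15}w^nP\succeq z^{a+15}w^{2n},\label{i1}\\
4^nK_1z^c\rho_c^nP&\succeq K_1z^c\phi^nw^{2n}\succeq z^c\phi^{2n}w^{2n}=z^c\rho_c^{2n},\label{i2}\\
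K_2z^c&\succeq T.\label{i3}
\end{align}
For (\ref{i3}), take $K_2\gg K\gg0$ in the identity
\[
K_2z^c-T=z^c\big\langle\bd^{\otimes m},K[(\Z/4)^m]-g\big\rangle+z^c\big(K_2-K(1+4z)^m\big).
\]

Put $r=n+4^nK_1K_2$. We have $P(1-\rho_c^r)=z^cP\sum_{i<r}\rho_c^i$, and $\rho_c^i-\rho_c^{i+1}\in\cM$. Together with (\ref{i1})--(\ref{i3}), this gives
\[
P(1-\rho_c^r)\succeq z^cP+(r-n)z^c\rho_c^{r-n}P\succeq z^{a+15}w^{2n}+\rho_c^rT .
\]
In other words,
\[
P-z^{a+15}w^{2n}=\rho_c^r(P+T)+F\qquad\text{with } F\in\cC .
\]
We also have $z^aw^{2n}\in\cC$.

Since $z^N\cH_{2n}\subset C(t)$, every element of $\cC$ is the contraction of $z^{D'}t\otimes\bd^{\otimes m}$ with a vector whose coefficients lie in $z^{c-6-N-D'}\cM$. Hence the vector in the statement equals $\langle t'\otimes\bd^{\otimes m},s'\rangle$, where $s'_0=\rho_c^r\in\cM_1$ and all other coefficients of $s'$ lie in $z^{c-6-N-D'}\cM$. The group of $s'$ and the integers $N$, $D'$ do not depend on $c$. So $s'$ is realizable for large $c$, by Proposition \ref{one}.
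\end{proof}

\section{Some varieties of general type}

This section provides the smooth varieties that will be used to make the group action free.

\begin{prop}\label{seed}
There is a smooth projective fourfold $B$ of general type, with an action of $(\Z/2)^3$, such that $\bh(B)=\theta\otimes(w+z[e])$, where
\[
\theta=1+z^2+z^2[\tau_2']+24\gamma\,(1+[\tau_1'])(1+[\tau_2']).
\]
The vector $\theta$ is almost good.
\end{prop}
\begin{proof}
The coefficients of $\theta$ are $1+z^2+24\gamma$, $z^2+24\gamma$ and $24\gamma$. So $1\in I(\theta)$, and Lemma \ref{positive} applies with $k=24$. We construct $B$ in two steps.

\emph{A threefold.} For $i=1,2,3$, put $T_i=(1+[\tau_i])(1+[\tau_i'])$. Let $D_i$ be the genus $5$ curve of Lemma \ref{gates} with vector $1+zT_i[\sigma_i]$. Its bielliptic involution $s_i$ has $8$ fixed points. Let
\[
F_0=(D_1\times D_2\times D_3)/\langle s_1s_2s_3\rangle
\]
be the threefold of Ein and Lazarsfeld. It has ample canonical class and $512$ singular points of type $\frac12(1,1,1)$, so its resolutions are of general type. The group $\Gamma=(\Z/2)^6$ dual to the $\tau_i,\tau_i'$ acts by translations on $\prod D_i/s_i$. Hence it acts freely on $F_0$, with $8$ orbits of singular points. The involution $s_1$ commutes with $\Gamma$ and fixes each singular point. Let $\sigma$ be the character dual to $s_1$.

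Choose a singular point in each orbit, and perform the following three blow-ups.
\begin{itemize}
\item Blow up the singular point. On the exceptional plane, $s_1$ acts as $\mathrm{diag}(-1,1,1)$.
\item Blow up the point $(1:0:0)$ of this plane.
\item Blow up the strict transform of the plane quintic $x_1^2f_3(x_2,x_3)=f_5(x_2,x_3)$, where $f_3$ and $f_5$ are general forms of degrees $3$ and $5$. This strict transform is a smooth curve of genus $3$, and $s_1$ is its hyperelliptic involution.
\end{itemize}
They contribute $\gamma w$, $\gamma w$ and $\gamma(w+3z[\sigma])$ respectively. Transport them by $\Gamma$ to the other singular points. We obtain a smooth threefold $F$ of general type with
\[
\bh(F)=1+z^2T_2T_3+z^2T_1(T_2+T_3)[\sigma]+24\gamma\,T_1T_2T_3\,(w+z[\sigma]).
\]
Put $\tau=\tau_1+\tau_2+\tau_3$. For $\chi\in\langle\tau_1',\tau_2'\rangle$, the coefficients of $\bh(F)$ at $\chi$, $\chi+\tau$ and $\chi+\tau+\sigma$ are
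\[
\theta_\chi-24\gamma z,\qquad 24\gamma w,\qquad 24\gamma z .
\]

\emph{The fourfold.} Let $D_0\to\PP^1$ be a $(\Z/2)^3$-cover with five branch points, whose monodromies are $(0,1,1)$, $(1,0,1)$, $(1,1,0)$, $(1,1,1)$, $(1,1,1)$. Then $D_0$ has genus $3$ and vector $w+z([e_1]+[e_2]+[e_3])$. On $D_0\times F$, consider the group of characters
\[
\big(a_1e_1+a_2e_2+a_3e_3,\ \chi+(a_2+a_3)\tau+a_3\sigma\big),\qquad a_i\in\Z/2,\quad \chi\in\langle\tau_1',\tau_2'\rangle .
\]
Its annihilator acts freely. Indeed, an element with a non-trivial component in $\Gamma$ has no fixed point on $F$. The only other non-trivial element is $((0,0,1),s_1)$, which has no fixed point on $D_0$.

Let $B$ be the quotient, and push forward by sending the character above to $\chi+(a_1+a_3)e$. The terms with a given $\chi$ add up to
\[
(\theta_\chi-24\gamma z)(w+z[e])+z\cdot24\gamma w+z\cdot24\gamma z\,[e]=\theta_\chi\,(w+z[e]).\qedhere
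\]
\end{proof}

\begin{coro}\label{smoothchain}
Let $L\ge1$.
\begin{itemize}
\item[(1)] There is a smooth projective variety of general type, of dimension $L+3$, with vector $\theta\otimes U_L$.
\item[(2)] There is a smooth projective variety of general type with vector $\theta\otimes(1+z^L[\epsilon])$, on which the involution dual to $\epsilon$ has no fixed point.
\end{itemize}
\end{coro}
\begin{proof}
Run the induction of Lemma \ref{chain}, starting from $B$. Each step multiplies by a curve of genus $3$ and divides by an involution that is free on that curve. This proves (1).

For (2), perform $L$ such steps, taking for $\varphi$ the coordinate $e$ at the first step and the latest $\sigma$ afterwards. At the first step, use instead the curve with vector $1+z(1+[\tau])(1+[\epsilon])[\sigma]$. Then forget all summands except $\epsilon$ and those of $\theta$. The terms without $\epsilon$ add up to $\theta\,|U_{L+1}|=\theta$, and the others add up to $z^L\theta$. Every lift to the product of the involution dual to $\epsilon$ induces a non-zero translation on the elliptic quotient of the first curve. So this involution has no fixed point.
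\end{proof}

\begin{lemm}\label{quadric}
For each $b\ge1$, there is a smooth projective variety $Q_b$ of general type, with a free involution, such that $\bh(Q_b)=w^{2b}+z^{2b}[e]$.
\end{lemm}
\begin{proof}
We recall a surface from \cite{BC}. Let $G$ be the additive group of $\mathbb F_{16}$. Each coset of the fifth roots of unity in $\mathbb F_{16}^*$ generates $G$ and has sum zero. Two distinct cosets define $G$-covers $C_1,C_2$ of $\PP^1$, of genus $5$, and $G$ acts freely on $C_1\times C_2$. The quotient has $q=0$, $\chi(\mathcal O)=1$ and $\chi_{\rm top}=4$. At most ten characters of $G$ occur in $H^1(C_1\times C_2)$. Any other non-trivial character gives an \'etale double cover with $q=0$, hence with $p_g=1$ and $h^{1,1}=4$. This cover is $Q_1$. For $Q_b$, divide $Q_1^b$ by the group of elements of even weight in $(\Z/2)^b$.
\end{proof}

\begin{lemm}\label{free}
Let $\Lambda_1,\Lambda_2$ be finite abelian groups, with $\Lambda_1$ generated by fewer than $2g$ elements. There is a $(\Lambda_1\oplus\Lambda_2\oplus\Z/2)$-variety $Y$ of general type such that
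\[
\bh(Y)=1+\lambda_g\,[\Lambda_1]\,f\,[\sigma]\qquad\text{with } f\in\Z[z][\Lambda_2],
\]
and such that every element with a non-trivial component in $\widehat\Lambda_1\times\widehat\Lambda_2$ acts without fixed points.
\end{lemm}
\begin{proof}
Write $\Lambda_2=\Gamma_1\oplus\dots\oplus\Gamma_k$ with each $\Gamma_j$ cyclic and $k\ge1$. Take the product of the smooth double covers (\ref{gate}) with vectors
\[
1+\lambda_g[\Lambda_1](1+[\tau_0])[\sigma]\qquad\text{and}\qquad 1+z[\Gamma_j](1+[\tau_j])[\sigma_j]\quad(1\le j\le k),
\]
omitting the factor $1+[\tau_k]$. Any group element that induces a non-zero translation on one of the underlying abelian varieties has no fixed point. So cutting by $\tau_{j-1}=\sigma_j$, for $1\le j\le k$, corresponds to a free quotient $Y$, and the last assertion holds. After forgetting the $\tau_j$ and $\sigma_j$, we find the stated vector with $f=\sum_{j=0}^kz^j[\Gamma_1]\cdots[\Gamma_j]$.
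\end{proof}

\section{Free quotients and the proof of Theorem \ref{main}}

Call a polynomial \emph{small} if it lies in $z^{15}\Z[z]$ and its coefficients are $0$ or $\pm1$. The next lemma uses the familiar fact that the powers of $2$ form a Sidon set.

\begin{lemm}\label{sidon}
Let $F\in\Z[z]$. For all large $M$, there are small polynomials $A_1,A_2,A_3$ with $A_1A_2+A_3=z^MF$.
\end{lemm}
\begin{proof}
Write $F=\sum_{i=1}^kc_iz^{d_i}$ with $c_i=\pm1$ and $0\le d_i\le d$, allowing repetitions. Put $a_i=(d+15)2^i$, $A_1=\sum c_iz^{a_i+d_i}$ and $A_2=\sum z^{M-a_i}$. Then
\[
A_1A_2=z^MF+\sum_{i\ne j}c_iz^{M+a_i-a_j+d_i},
\]
and the exponents in the last sum are distinct. Take for $A_3$ the negative of that sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=0$, replace $H=1$ by the diamond $u$ of an elliptic curve. So let $n\ge1$ and $P=H/u^n$. We construct a variety $X$ that depends on small polynomials $A_1,A_2,A_3$ and on an integer $L$. These parameters are chosen last, and the varieties $W$, $S$, $Y$ below do not depend on them.

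\emph{Step 1: the main term.} Put $b=n+2$ and $\mathbf q=w^{4b}+z^{4b}[e']$. This vector is good, so $\theta^{\otimes4}\otimes\mathbf q$ is almost good. Theorem \ref{orbifold} gives a vector $s$, realized by a variety $W$ of general type, with
\begin{equation}\label{mainterm}
\langle\theta^{\otimes4}\otimes\mathbf q,\,s\rangle=P-z^{a+15}w^{2n}+z^aw^{2n}[e].
\end{equation}
Let $\Gamma=(\Z/2)^2$, with basis $e_+,e_-$. For an integer $m$, let $\Lambda_1$ be the direct sum of the groups of $\theta^{\otimes4}$ and $\bh(W)$ with $\Gamma^3\oplus(\Z/4)^m$. It is generated by fewer than $2g$ elements, for some $g=m/2+O(1)$. Put
\[
\kappa=\lambda_g\,|\theta|^4\,P_W .
\]
Its degree is at most $m/2+O(1)$. We fix $m$ so large that $\deg\kappa<m$.

\emph{Step 2: the correcting term.} Choose $L_i>\max(15,\deg A_i)$. Let $v_i$ be the push-forward of $U_{L_i}$ to $\Gamma$ defined as follows. For $j<15$, send $\psi_j$ to $0$. For $j\ge15$, send $\psi_j$ to $e_+$, $e_-$ or $e_++e_-$, according as the coefficient of $z^j$ in $A_i$ is $1$, $-1$ or $0$. With $\partial=[e_+]-[e_-]$, we have
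\[
(v_i)_0=1-z^{15},\qquad \langle v_i,[\Gamma]\rangle=1,\qquad \langle v_i,\partial\rangle=wA_i .
\]
Put $v=v_1\otimes v_2\otimes v_3\otimes\bd^{\otimes m}$, a vector over $\Omega=\Gamma^3\oplus(\Z/4)^m$. Its sum $|v|=(1+4z)^m$ does not depend on the $A_i$.

By Lemma \ref{span}, $z\kappa=\langle\bd^{\otimes m},k\rangle$ for a vector $k$ with coefficients in $\Z[z]$. Define two vectors over $\Omega$ by
\[
o=(1+z^{15}[\Gamma])^{\otimes3}\otimes[0],\qquad
k'=\big(\partial\otimes\partial\otimes[\Gamma]+w\,[\Gamma]\otimes[\Gamma]\otimes\partial\big)\otimes k .
\]
Then $\langle v,o\rangle=1$ and $\langle v,k'\rangle=zw^2\kappa(A_1A_2+A_3)$. For $a'\gg K\gg0$, put
\[
s'=o+z^{15}\Big(\big(1-Kz^{a'}w(1+4z)^m\big)\,o+z^{a'}w\,\big(K[\Omega]+k'\big)\Big)[e].
\]
By Lemma \ref{semiring}, we have $s'_0\in\cM_1$. The other $127$ coefficients indexed by $\Gamma^3\oplus\Z/2$ lie in $z^{15}\cM$, and all the remaining ones lie in $z^{a'}\cM$. So $s'$ is balanced, by Proposition \ref{one}. Let $S$ be a variety of general type that realizes it, with $\bh(S)\in\Z[z][\Lambda_2]$ for some group $\Lambda_2$. We have
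\begin{equation}\label{correction}
\langle v,s'\rangle=1+z^{15}\big(1+z^{a'+1}w^3\kappa\,(A_1A_2+A_3)\big)[e].
\end{equation}

Let $\zeta=\theta^{\otimes4}\otimes\bh(W)\otimes v\otimes\bh(S)$, a vector over $\Lambda=\Lambda_1\oplus\Lambda_2$. Contract (\ref{mainterm}) with (\ref{correction}) and unwind the definitions. We find a subgroup $\Lambda_0\subset\Lambda$ and a homomorphism $p:\Lambda\to\Z/2$, both independent of the parameters, such that
\begin{equation}\label{total}
\sum_{\chi\in\Lambda_0}\zeta_\chi\,\mathbf q_{p(\chi)}=P+z^{a+a'+16}w^{2n+3}\kappa\,(A_1A_2+A_3).
\end{equation}
Here $p$ is the coordinate of $\bh(W)$ that is contracted with $\mathbf q$, and $\Lambda_0$ is defined by all the other cutting conditions.

\emph{Step 3: a free quotient.} Use Corollary \ref{smoothchain}(1) three times and Corollary \ref{smoothchain}(2) once, and multiply by $W$, by $S$ and by $m$ curves with vector $\bd$. We get a smooth variety $Z$ of general type with
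\[
\bh(Z)=\zeta\otimes(1+z^L[\epsilon]),
\]
on which the involution dual to $\epsilon$ is free. Let $Y$ be given by Lemma \ref{free}. Write the characters for $Z\times Y\times Q_b\times Q_b$ as $(\chi,\epsilon;\chi',\sigma;e_1;e_2)$, with $\chi,\chi'\in\Lambda$. Let $G$ be the annihilator of the subgroup defined by
\[
\chi+\chi'\in\Lambda_0,\qquad \epsilon=\sigma,\qquad e_1=p(\chi),\qquad e_2=p(\chi)+\sigma .
\]

The group $G$ acts freely. This is clear for the elements that act non-trivially on a factor $Q_b$. Any other element acts on $Z$ and on $Y$ through the same element of $\widehat\Lambda\times\Z/2$. If its component in $\widehat\Lambda$ is non-trivial, it has no fixed point on $Y$. Otherwise it is either trivial or the free involution of $Z$. Hence
\[
X=(Z\times Y\times Q_b\times Q_b)/G
\]
is a smooth projective variety of general type.

\emph{Step 4: cancellation.} We compute $P_X$ by summing over the subgroup above. For $\sigma=0$, only $\chi'=0$ contributes, and the two factors $Q_b$ give $\mathbf q_{p(\chi)}$. These terms add up to (\ref{total}).

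For $\sigma=1$, the two factors $Q_b$ give $z^{2b}w^{2b}$, and $\epsilon=1$ gives $z^L$. Write $\chi=(\chi_1,\chi_2)$ and $\chi'=(\chi_1',\chi_2')$. The coefficient $\lambda_gf_{\chi_2'}$ of $\bh(Y)$ does not depend on $\chi_1'$, and the number of $\chi_1'$ with $\chi+\chi'\in\Lambda_0$ does not depend on $\chi_1$. So the sum over $\chi_1$ produces the factor $|\theta|^4P_W|v|$. The terms with $\sigma=1$ therefore add up to $z^{L+2b}w^{2b}\kappa J$, where
\[
J=(1+4z)^m\sum_{\chi_2,\chi_2'}\bh(S)_{\chi_2}\,f_{\chi_2'}\cdot\#\{\psi\in\Lambda_1\mid(\psi,\chi_2+\chi_2')\in\Lambda_0\}.
\]
This polynomial lies in $\Z[z]$, and it does not depend on the $A_i$, the $L_i$ or $L$. Since $2b=2n+4$, we obtain
\[
P_X=P+z^{a+a'+16}w^{2n+3}\kappa\,\big(A_1A_2+A_3+z^{M}wJ\big),\qquad M=L+2b-a-a'-16 .
\]
For large $L$, Lemma \ref{sidon} provides small polynomials $A_i$ for which the bracket vanishes. Then $P_X=P$.

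Finally, increasing $L_1$ by one increases $\dim X$ by one and does not change $P_X$. So all large dimensions occur.
\end{proof}

\section{Fake tori}

To prove Theorem \ref{fake}, we insert the theta divisors into the variety $W$ of the previous section.

\begin{lemm}\label{theta}
Let $\Theta$ be a product of smooth theta divisors of positive dimension. There is a $\Lambda$-variety $W_\Theta$, for some $\Lambda$, such that $\bh(W_\Theta)$ is almost good and $W_\Theta$ has an invariant surjective morphism to $\Theta$.
\end{lemm}
\begin{proof}
After adding curves of genus $2$ as factors, we may assume that $k=\dim\Theta$ is odd and at least $3$. On each ambient abelian variety, choose a rank one local system of order $2$. By the Lefschetz hyperplane theorem, its cohomology on the theta divisor is concentrated in the middle degree. The extreme Hodge numbers are $1$, since a theta divisor has $\chi(\omega)=1$. The product of these local systems defines an \'etale double cover $V\to\Theta$ with $\bh(V)=P_\Theta+\nu[e]$, where $\nu$ is a form and $\nu\equiv z^k\pmod\gamma$.

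Consider the variety $V^\sharp$ of (\ref{sharp}). The involution $\iota$ acts as a reflection on each exceptional divisor $\PP^k$. In one of them, choose a smooth $\iota$-invariant quadric. It has even dimension, and $\iota$ acts by $-1$ on its primitive cohomology. Let $W_\Theta$ be the blow-up of $V^\sharp$ along the orbit of this quadric. This adds
\[
\gamma\big(\pi_{k-1}+\gamma^{(k-1)/2}[\epsilon]\big)(1+[\alpha])(1+[e])
\]
to (\ref{sharp}). The coefficients of $\bh(W_\Theta)$ at $\epsilon+e$ and $\epsilon+\alpha$ are thus $z\nu+\gamma^{(k+1)/2}$ and $\gamma^{(k+1)/2}$. By Lemma \ref{positive}, for large $r$ the vector $t=\bh(W_\Theta)\otimes\bc^{\otimes r}$ has a power of $z$ in $C(t)$. The ideal $I(t)$ also contains a power of $\gamma$ and the element $t_0\in1+\fm$. So it is the unit ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fake}]
Let $\Theta=\Theta_1\times\dots\times\Theta_j$. We follow the proof of Theorem \ref{main} with $P=1$. In Step 1, apply Theorem \ref{orbifold} to $\theta^{\otimes4}\otimes\mathbf q\otimes\bh(W_\Theta)$, and contract $\bh(W_\Theta)$ with the resulting vector. This gives a vector $s$ satisfying (\ref{mainterm}). It is realized by a variety $W$ of general type with an invariant surjection to $\Theta$. This surjection descends to $X$.

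The variety $X$ is of general type and has the Hodge numbers of a torus. Let $A_i$ be the abelian variety containing $\Theta_i$. The map $X\to\Theta_i$ induces a surjection from the Albanese variety $A_X$ to $A_i$, which sends $a_X(X)$ onto a translate of $\Theta_i$. So $a_X$ is not surjective. As $\dim A_X=\dim X$, it is not generically finite, and $X$ is a fake torus.

Let $K\subset A_X$ be the largest subtorus that preserves $a_X(X)$. Its image in $A_i$ preserves the ample divisor $\Theta_i$, so it is trivial. Thus $A_i$ is a quotient of $A_X/K$, which is generated by $Z_X$. If $Z_X$ is birational to a product of curves of genus $2$, then all simple factors of $A_i$ have dimension at most $2$.
\end{proof}

Our examples have very large dimension, and their canonical bundle is not nef, because of the blow-ups in Proposition \ref{seed}. The method therefore leaves the following problems open.

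\begin{qu}
\begin{itemize}
\item[(1)] What is the smallest dimension of a fake torus of general type?
\item[(2)] Can a fake torus have ample canonical bundle?
\end{itemize}
\end{qu}

\end{document}
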